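# The worst-case rate of Adam under heavy-tailed noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Tao, Wan, Luo and Zhang asked whether Adam matches the dimension-free rate $T^{-(p-1)/(3p-2)}$ of sign-based methods when the gradient noise has only a $p$-th moment. We show that for every $p<2$ it does not, for any momentum parameters and any schedules of the step size and the scalar stabiliser $\varepsilon$. Under the standard condition $\beta_1^2\le\beta_2$ we determine the best rate of Adam up to logarithms, including its dependence on the batch size. At fixed batch size the rate is $T^{-(3p-4)/(4p)}$ for $p>4/3$. For $p<4/3$ the worst-case error does not tend to zero. The same lower bound shows that Liu's rate for AdaGrad is tight.

## 1. The problem and previous results

Let $1<p\le2$ and $q=p/(p-1)$. For $L,\sigma\in\mathbb R^d_{>0}$ write $\|z\|_L^2=\sum_iL_iz_i^2$. The class $\mathcal C(\Delta,L,\sigma)$ consists of the objectives and oracles satisfying the following conditions, with $x_1=0$.

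- $f(x_1)-\inf f\le\Delta$ and $\|\nabla f(x)-\nabla f(x')\|_{1/L}\le\|x-x'\|_L$.
- Given the past, the $B$ sample gradients at step $t$ are independent and unbiased. The noise in coordinate $i$ has $p$-th absolute moment at most $\sigma_i^p$.

Let $g_t$ be the minibatch mean. Adam [1] starts from $m_0=v_0=0$ and performs, coordinatewise,
$$m_t=\beta_1m_{t-1}+(1-\beta_1)g_t,\quad v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2,\quad x_{t+1}=x_t-\frac{\eta_tm_t}{\sqrt{v_t}+\varepsilon_t}.$$
A fraction with denominator zero is zero. A *tuning* consists of $\beta_1,\beta_2\in[0,1)$ and deterministic scalars $\eta_t,\varepsilon_t\ge0$, which can absorb bias correction. Put
$$R=\frac1T\sum_{t=1}^T\mathbb E\|\nabla f(x_t)\|_1,\qquad \Gamma=\sqrt{\Delta\|L\|_1},\qquad s=\|\sigma\|_1B^{-1/q},\qquad \kappa=\frac{s\sqrt T}{\Gamma}.$$
Throughout, $T\ge2$ and $1\le\kappa\le\sqrt T$. Lower bounds for larger noise follow by inclusion of classes.

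Sign-based methods with momentum attain [3] the rate
$$R_*=\Gamma^{\frac{2(p-1)}{3p-2}}\,\|\sigma\|_1^{\frac p{3p-2}}\,(BT)^{-\frac{p-1}{3p-2}}=s\,\kappa^{-2/(q+2)}.$$

**The open problem** [2] is to prove $R=O(R_*)$ for AdamW, or to show that no such guarantee is possible. Its stated core case is zero weight decay, which is the algorithm above. The class in [2] contains $\mathcal C$, so a lower bound on $\mathcal C$ answers it.

**Previous results.**

- Yu et al. [2] prove the rate $R_*$ for a weighted surrogate of $R$ when $\beta_1=\beta_2$. They also prove a lower bound in one parameter regime, and note that it does not cover all hyperparameters.
- For AdaGrad, Liu [4] proves $\tilde O(T^{-(3p-4)/(4p)})$ when $p>4/3$. For tuned AdaGrad, his lower bound exceeds $R_*$ only by logarithms. He leaves its improvement open.
- Pang [5] proves convergence of vector-form Adam for a different notion of stationarity.
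- Recent preprints study second-moment memory [6], Adam with time-varying $\beta_1,\beta_2$ [7], and coordinatewise $\varepsilon$ [8]. We have not been able to compare with their full texts. In particular, we claim no priority for Theorem 4(b), which concerns the subject of [8].

## 2. Results

Constants $c,C>0$ depend only on $p$ unless stated otherwise. Define
$$\tau=\max\{0,\tfrac34-\tfrac1p\},\qquad N=\min\{T,\kappa^q\}.$$
A tuning has *$S$ scales* if its nonzero $\varepsilon_t$ lie in a union of $S$ intervals of the form $[z,Tz]$. Constant and bias-corrected $\varepsilon$ have one scale. Every tuning has $T$ scales.

In Theorems 1 and 2, fix $p<2$, $T$, $B$, $S$, $\Delta$ and the values of $\|L\|_1$ and $\|\sigma\|_1$. Each theorem provides a dimension $d\le T^{CS}$ and vectors $L,\sigma$ with these norms. The tuning may depend on all of this information. The hard instances have i.i.d. additive noise.

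**Theorem 1 (negative answer).** Let $B=1$. For every tuning with $S$ scales, some instance in $\mathcal C(\Delta,L,\sigma)$ has
$$R\ge \frac s{64}\,(8T)^{-\frac{p-1}{2p}}.$$

Since $\frac{p-1}{2p}<\frac{p-1}{3p-2}$, taking $S=T$ settles the open problem.

**Theorem 2 (sharp lower bound).** For any $B$ and every tuning with $S$ scales and $\beta_1^2\le\beta_2$, some instance in $\mathcal C(\Delta,L,\sigma)$ has
$$R\ge c\,s\quad\text{if }p<\tfrac43,\qquad\qquad R\ge\frac{c\,sN^{-\tau}}{\log^6(3N)}\quad\text{if }\tfrac43\le p<2.$$
The same holds for AdaGrad, $x_{t+1}=x_t-\eta_tg_t/\big((\sum_{k\le t}g_k^2)^{1/2}+\varepsilon_t\big)$.

When $\varepsilon_t=0$, a single convex instance defeats all these tunings.

**Theorem 3 (Adam moves uphill).** Let $p<2$ and $\delta\in(0,1)$. There is a convex instance with the prescribed $\Delta,\|L\|_1,\|\sigma\|_1$, with i.i.d. additive noise and dimension at most $T^C\log(2/\delta)$, that has the following property. For each tuning with $\varepsilon_t=0$ and $\beta_1^2\le\beta_2$, with probability at least $1-\delta$,
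$$f(x_1)\le f(x_2)\le\dots\le f(x_T),\qquad \min_{t\le T}\|\nabla f(x_t)\|_1\ge \frac{c\,sT^{-\tau}}{\log^6(3T)}.$$
The logarithm is absent for $p<4/3$. The gradient bound also holds for AdamW with any weight decay $\lambda_{\rm wd}$ satisfying $0\le\eta_t\lambda_{\rm wd}\le1$.

**Theorem 4 (upper bounds).** Fix $p\le2$ and $\beta_1\in[0,1)$, and let $C$ depend also on $\beta_1$. For all $d,L,\sigma$, each of the following bounds holds on the whole class for suitable time-independent $\eta,\beta_2,\varepsilon$ with $\beta_2>\beta_1$.

(a) With scalar $\varepsilon$, one tuning gives $R\le Cs$, and another gives $R\le CsN^{-\tau}\log(2dT)$.

(b) With coordinatewise $\varepsilon\in\mathbb R^d$, one has $R\le CR_*\big(1+T^{-2/(q+2)}\log(2dT)\big)$.

Theorems 2 and 4(a) match up to logarithms. For fixed $B$ and dimension polynomial in $T$, they give:

| Tail index | Sign-based methods | Best Adam tuning with $\beta_1^2\le\beta_2$ |
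|---|---|---|
| $4/3\le p<2$ | $T^{-(p-1)/(3p-2)}$ | $\tilde\Theta(T^{-(3p-4)/(4p)})$ |
| $1<p<4/3$ | $T^{-(p-1)/(3p-2)}$ | $\Theta(1)$ |

For $p<2$ we have $q\tau<2/(q+2)$. Hence Adam with $\beta_1^2\le\beta_2$ is within a constant of $R_*$ exactly when $\kappa=O(1)$, that is, when $B\gtrsim(\|\sigma\|_1\sqrt T/\Gamma)^q$.

The dimension must grow with $T$ in Theorems 1 and 2. Indeed, the $\varepsilon$ in Theorem 4(b) is scalar if every $\sigma_i$ is replaced by $\|\sigma\|_\infty$, which costs only a dimension-dependent constant.

**Method.** Kornilov et al. [9], building on [10], handle heavy tails by analysing the bounded progress $\langle\nabla f,\operatorname{sign}g\rangle$. Noise enters through the probability of a wrong sign, and concentration needs no tail assumption.

We use this idea to prove lower bounds. Between outliers, Adam behaves like sign descent, so skewed noise makes it climb a gentle slope at full speed. Frequent outliers make it descend a steep slope slowly. We put both kinds of coordinate into one linear function, so that the climbing outweighs the descent. The updates are bounded, so this holds at every step with high probability, whatever the step sizes are.

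The two effects appear separately in [11] and [2]. Our contribution is to balance them against each other at all time scales.

## 3. From linear objectives to hard instances

In Sections 3–5, rescale $f$ and $x$ so that $\Delta=\|L\|_1=1$. This multiplies the schedules by constants. Now $T^{-1/2}\le s\le1$. Put $\omega=1/(24\sqrt T)$.

For fixed $t$ and $0\le k<t$, let
$$a_k=\frac{\beta_1^k}{\sum_{j<t}\beta_1^j},\qquad b_k=\frac{\beta_2^k}{\sum_{j<t}\beta_2^j},\qquad U_t(g;e)=\frac{\sum_ka_kg_{t-k}}{(\sum_kb_kg_{t-k}^2)^{1/2}+e},$$
where the sums start at index $0$. Adam is $x_{t+1}=x_t-\alpha_tU_t(g;e_t)$, with
$$\alpha_t=\frac{\eta_t(1-\beta_1^t)}{\sqrt{1-\beta_2^t}},\qquad e_t=\frac{\varepsilon_t}{\sqrt{1-\beta_2^t}}.$$
AdaGrad has the same form with $\beta_1=0$, $\beta_2=1$, $\alpha_t=\eta_t/\sqrt t$ and $e_t=\varepsilon_t/\sqrt t$. We allow $\beta_2=1$ below. In both cases the nonzero $e_t$ lie in $S$ intervals of the form $[z,T^2z]$.

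A *template* is a finite list of weights $w_j>0$ and nonconstant random variables $X_j$ with means $\mu_j$, such that
$$\sum_jw_j\le1,\qquad 0\le\mu_j\le\tfrac14,\qquad \mathbb E|X_j|\le1,\qquad \sum_jw_j\|X_j-\mu_j\|_{L^p}\le\tfrac12\|\sigma\|_1 .$$
For an integer $D$, consider the linear function
$$\ell(x)=\sum_j\sum_{l=1}^D\frac{w_j\mu_j}D\,x_{jl}.$$
Its sample gradients are i.i.d. vectors with entries $w_jX_{jl}/D$. Here each $X_{jl}$ has the law of $X_j$, and the template specifies their joint law.

Let $\bar X_{jl}$ be the sequence of minibatch means. On $\ell$, Adam satisfies $\ell(x_{t+1})-\ell(x_t)=-\alpha_tZ_t$, where
$$Z_t=\frac1D\sum_{l=1}^D\sum_jw_j\mu_j\,U_t(\bar X_{jl};De_t/w_j).$$
Note that $Z_t$ does not depend on the step sizes.

The template *stalls* $(\beta_1,\beta_2)$ if there is an integer $A=A(p)\ge12$ such that, for all $D\ge T^A$ and all $(e_t)$, with probability at least $3/4$,
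$$Z_t\le\omega\quad\text{for every }t\le T\text{ with }De_t\le T^{-A}.$$

**Lemma 5.** Given a template with at most $T^C$ types, there are $d\le T^{C'S}$ and $L,\sigma$ with the prescribed norms for which the following holds. For every tuning with $S$ scales whose $(\beta_1,\beta_2)$ is stalled, some instance has $R\ge\frac14\sum_jw_j\mu_j$.

*Proof.* We first construct one block. Assume that $D\ge T^A$ and that no $e_t$ lies in the window $(T^{-A}/D,\;T^A/D)$.

*Step 1: progress on $\ell$ is small.* We have
$$De_tZ_t\le \frac1D\sum_{j,l}w_j^2\mu_j\Big|\sum_ka_k\bar X_{jl,t-k}\Big|,$$
and the right side has mean at most $1/4$. By Markov's inequality and a union bound, $De_tZ_t\le T$ for all $t\le T$ with probability at least $3/4$.

When $De_t\ge T^A$, this gives $Z_t\le\min\{\omega,\omega^2/e_t\}$, because $T^{1-A}\le\omega^2$. When $De_t\le T^{-A}$, we have $e_t\le\omega$ and stalling applies. So with probability at least $1/2$,
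$$Z_t\le\frac{2\omega^2}{\omega+e_t}\qquad\text{for all }t\le T.\tag{1}$$

*Step 2: the objective.* We add a noiseless coordinate $y$ that penalises long steps, in the spirit of the construction in [10]. Set
$$\delta_t=\frac{\alpha_t\omega}{\omega+e_t},\qquad y_1=0,\qquad y_{t+1}=y_t-\delta_t.$$
Define $\psi$ by $\psi(0)=0$ and
$$\psi'(y)=\omega-\tfrac14\min\{1,\operatorname{dist}(y,\{y_1,\dots,y_{T+1}\})\}.$$
Then $|\psi'|\le1/4$, the function $\psi'$ is $\frac14$-Lipschitz, and $\psi'(y_t)=\omega$. Integration gives
$$\psi(y_{t+1})-\psi(y_t)\ge-\omega\delta_t+\tfrac1{16}\min\{\delta_t^2,2\delta_t\}.\tag{2}$$

Let $h(0)=0$ and $h'(z)=\min\{1,\max\{0,z+\frac32\}\}$. Thus $h$ is convex, $\inf h=-1$, and $h'=1$ on $[-\frac12,\infty)$. Put
$$\varphi(x,y)=\ell(x)+\psi(y),\qquad f=h\circ\varphi,$$
and use the additive noise $w_j(X_{jl}-\mu_j)/D$.

Take $L_{jl}=w_j/(2D)$ and $\sigma_{jl}=w_j\|X_j-\mu_j\|_{L^p}/D$. Assign the rest of both $\ell_1$ budgets to $y$, so that $L_y\ge1/2$. These vectors do not depend on the tuning.

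We have $\|\nabla\varphi\|_{1/L}^2\le\frac18+\frac18$, and $\nabla\varphi$ is $\frac12$-Lipschitz from $\|\cdot\|_L$ to $\|\cdot\|_{1/L}$. Hence $\nabla f=h'(\varphi)\nabla\varphi$ is $\frac34$-Lipschitz, and the instance belongs to the class.

*Step 3: the trajectory.* Assume (1). As long as $\varphi\ge-1/2$, the $x$-coordinates follow the run on $\ell$ and the last coordinate follows $(y_t)$. By (1) and (2), step $t$ changes $\varphi$ by at least
$$\tfrac1{16}\min\{\delta_t^2,2\delta_t\}-3\omega\delta_t\ge-36\omega^2=-\frac1{16T}.$$
By induction, $\varphi\ge-1/16$ throughout. So with probability at least $1/2$, every iterate has $\|\nabla f\|_1\ge\sum_jw_j\mu_j$.

*Step 4: arbitrary $\varepsilon_t$.* Use $2S$ disjoint blocks with $D_i=T^{(2A+2)i}$ for $1\le i\le2S$. Multiply each block's objective, noise, $L$ and $\sigma$ by $1/(2S)$. Adam acts on each block separately, and this scaling amounts to replacing $e_t$ by $2Se_t$.

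An interval $[z,T^2z]$ meets at most one of the $2S$ windows. So at least $S$ windows contain none of the values $2Se_t$. Use the construction above on those blocks. Use the zero function with zero noise on the others. The sum is in the class, and each active block contributes at least $\frac1{4S}\sum_jw_j\mu_j$ to $R$. ∎

## 4. Proof of Theorem 1

Let $\pi=1/(8T)$, $w_1=w_2=\frac12$, $\mu_1=s\pi^{1/(2q)}/8$ and $\mu_2=s\pi^{1/q}/8$. Define two types.

- $X_1=\mu_1\pm s/2$, with equal probabilities. Its $D$ copies are independent.
- $X_2=-\mu_2+(2\mu_2/\pi)I$, with $I\sim\mathrm{Bernoulli}(\pi)$. Its $D$ copies are identical.

Since $\|X_2-\mu_2\|_{L^p}\le4\mu_2\pi^{-1/q}=s/2$, this is a template.

For type 1, all samples have magnitude in $[s/4,3s/4]$, so $|U_t|\le3$. Condition on all samples except $g_{t-k}$. The $k$-th term of $U_t$ is then $a_k\phi(g_{t-k})$, where
$$\phi(z)=\frac z{\sqrt{V+b_kz^2}+e},\qquad V\ge(1-b_k)(s/4)^2.$$
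The function $\phi$ is odd, and $\phi'(z)\le4/s$ for $z\ge s/4$. Therefore
$$\mathbb E\phi=\tfrac12\big[\phi(s/2+\mu_1)-\phi(s/2-\mu_1)\big]\le4\mu_1/s,$$
and so $\mathbb EU_t\le4\mu_1/s$. For large $A$, Hoeffding's inequality shows that with probability at least $7/8$, the average over the $D$ copies is at most $4\mu_1/s+\omega$ for all $t\le T$.

For type 2, with probability at least $7/8$ all $T$ samples equal $-\mu_2$. If $De_t\le T^{-A}$ and $A$ is large, then $2De_t\le\mu_2$, and so $U_t\le-1/2$.

On both events,
$$Z_t\le 2\mu_1^2/s+\omega-\mu_2/4=\omega.$$
The template therefore stalls every $(\beta_1,\beta_2)$. Lemma 5 gives $R\ge\mu_1/8$. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1 One coordinate

Fix $r\in(p,2)$ and $\pi\in(0,\frac12]$, and let $\nu=\pi^{1-1/r}$. Take independent $I\sim\mathrm{Bernoulli}(\pi/B)$ and $\Pi$, where $\mathbb P(\Pi>z)=z^{-r}$ for $z\ge1$. Set
$$X^{(\pi)}=-\nu+B\pi^{-1/r}I\,\Pi .$$
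Its mean is $\nu/(r-1)$. Since $\mathbb E\Pi^p=r/(r-p)$, its centred $L^p$ norm is at most $4B^{1/q}/(r-p)$.

A minibatch mean has the form $g=-\nu+Y$, where
$$\mathbb P(Y>0)\le\pi,\qquad \mathbb EY\le q\nu,\qquad \mathbb P(Y\le z)\le\exp(-z^{-r})\ \text{ for }z\ge\pi^{-1/r}.\tag{3}$$
The last bound holds because each of the $B$ summands of $Y$ exceeds $z$ with probability $z^{-r}/B$. Also, either $Y=0$ or $Y\ge\nu/\pi\ge2\nu$. Hence $|g|\ge\max\{\nu,Y/2\}$.

For real $n\ge1$ define
$$K(n)=\lceil2n\rceil\,\big\lceil2\log_2(200q\sqrt n)\big\rceil,\qquad \Lambda(n)=K(n)/n.$$
Then $34+2\log_2n\le\Lambda(n)\le C\log(3n)$.

**Lemma 6.** Let $\beta_1^2\le\beta_2\le1$ and $0\le e\le\nu$. Put $n=\sum_{k<t}\beta_2^k\in[1,t]$, $K=K(n)$ and $\Lambda=\Lambda(n)$. For i.i.d. minibatch means as above, $|U_t|\le t$ and
$$\mathbb EU_t(g;e)\le\begin{cases}-1/4&\text{if }\pi K\le1/100,\\ 10q\Lambda^2\,\nu\, n^{1/2-1/r}&\text{otherwise.}\end{cases}$$

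*Proof.* All indices satisfy $0\le k<t$. We omit terms with $b_k=0$, since they also have $a_k=0$. As $a_k^2/b_k\le n$, Cauchy–Schwarz gives $|U_t|\le\sqrt{tn}\le t$.

*Weights.* Let $\theta=1/(200q\sqrt n)$. We claim that
$$\sum_{k\ge K}a_k\le\theta,\qquad \sum_{k\ge K}\sqrt{b_k}\le2\theta\sqrt n,\qquad \sum_{k<K}\frac{a_k}{\sqrt{b_k}}\le\frac K{\sqrt n}.\tag{4}$$
We use the inequality $\sum_{k<t}\beta^{k/2}\le2\sum_{k<t}\beta^k$, valid for $\beta\in[0,1]$.

The first two sums are empty unless $K<t$. In that case $l=\lceil2n\rceil$ satisfies $(l+1)\beta_2^l\le n$, so $\beta_2^l\le1/2$. Thus $\beta_1^K\le\beta_2^{K/2}\le\theta$, which gives both bounds.

For the third sum, suppose first that $\beta_1\le\beta_2$. Then $\beta_1^k\beta_2^{-k/2}\le\beta_1^{k/2}$, so the sum is at most $2\sqrt n\le K/\sqrt n$. If instead $\beta_2<\beta_1\le\sqrt{\beta_2}$, then $\sum_k\beta_1^k\ge n$ and each term is at most $1/\sqrt n$. This proves (4).

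*Decomposition.* Write $g_{t-k}=-\nu+Y_k$, and let $Q$ be the denominator of $U_t$. Then
$$U_t=U^+-\nu/Q,\qquad U^+=\sum_ka_kY_k/Q.$$
Use $Q\ge\sqrt{b_k}\,Y_k/2$ for $k<K$, and $Q\ge\nu$ for $k\ge K$. By (3) and (4),
$$\mathbb EU^+\le\frac{2\pi K+1/200}{\sqrt n}.\tag{5}$$

*Rare outliers: $\pi K\le1/100$.* With probability at least $0.99$, $Y_k=0$ for all $k<K$. By (4) and Markov's inequality, $\sum_{k\ge K}\sqrt{b_k}\,Y_k\le\nu$ with probability at least $0.99$. On both events,
$$Q\le\nu+\sum_k\sqrt{b_k}\,Y_k+e\le3\nu.$$
Hence $\mathbb EU_t\le0.025-0.98/3<-1/4$.

*Frequent outliers: $\pi K>1/100$.* Put $\lambda=\pi n$, so that $\nu n^{1/2-1/r}=\lambda^{1-1/r}/\sqrt n$. If $\lambda\le\Lambda$, then (5) gives
$$\mathbb EU_t\le3\lambda\Lambda/\sqrt n\le3\Lambda^2\nu n^{1/2-1/r}.$$

Now suppose $\lambda>\Lambda$, so that $n\ge68$. For $j\le n/2$ we have $b_j\ge1/(2n)$, because $(1-\beta_2)n\le1$.

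Fix $k$ and let $Y^*=\max\{Y_j:j\le n/2,\ j\ne k\}$. This is a maximum of at least $n/3$ variables, and it is independent of $Y_k$. Moreover $Q\ge\max\{\nu,Y^*/\sqrt{8n}\}$. By (3),
$$\mathbb P(Y^*=0)\le\exp(-\lambda/3)\le n^{-1/2},$$
$$\mathbb E\big[1/Y^*;\,Y^*>0\big]\le\int_0^\infty\exp(-nz^r/3)\,dz\le3n^{-1/r}.$$
Consequently
$$\mathbb E[Y_k/Q]\le qn^{-1/2}+9q\nu n^{1/2-1/r}\le10q\nu n^{1/2-1/r},$$
where we used $\lambda\ge1$. Averaging with the weights $a_k$ finishes the proof. ∎

### 5.2 Combining scales: proof of Theorem 2

Choose
$$r=\frac{p+4/3}2\quad\text{if }p<\tfrac43,\qquad\qquad r=p+\frac{2-p}{2\log(3N)}\quad\text{if }p\ge\tfrac43.$$
In both cases $r\le(p+2)/2$. Put $\nu_j=2^{-j(1-1/r)}$. For a small constant $c_0=c_0(p)$, let $j_0\ge2$ be the least integer such that
$$\nu_{j_0}^2\le c_0\min_{1\le n\le N}\frac{n^{2/r-3/2}}{\log^5(3n)}.\tag{6}$$
Let $J(n)=\lceil\log_2(100K(n))\rceil$. The template has types $j_0\le j\le\max\{j_0,J(T)\}$, given by
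$$w_j=j^{-2},\qquad X_j=\gamma X^{(2^{-j})},\qquad \gamma=\frac{s(r-p)}{8q}.$$
All copies are independent. The moment bounds of Section 5.1 verify the template conditions. The means are $\mu_j=\gamma'\nu_j$, where $\gamma'=\gamma/(r-1)\in[\gamma,s/8]$.

*Size of the gradient.* If $p<4/3$, then $2/r-3/2$ is a positive constant. So $j_0\le C$ and $w_{j_0}\mu_{j_0}\ge cs$.

If $p\ge4/3$, the minimum in (6) is attained at $n=N$, and $N^{2/r}\ge N^{2/p}/3$. Therefore
$$\nu_{j_0}\ge cN^{-\tau}\log^{-5/2}(3N),\qquad j_0\le C\log(3N),\qquad \gamma\ge cs/\log(3N).$$
It follows that $w_{j_0}\mu_{j_0}\ge csN^{-\tau}/\log^6(3N)$.

*Stalling.* For large $A$, all the numbers $w_j\gamma\nu_j$ are at least $T^{-A}$. So whenever $De_t\le T^{-A}$, Lemma 6 applies to every type after division by $\gamma$.

Let $n=\sum_{k<t}\beta_2^k$ and $J=\max\{j_0,J(n)\}$. Types $j\ge J$ fall in the first case of the lemma, and the others fall in the second. Hence
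$$\frac{\mathbb EZ_t}{\gamma'}\le\mathbf 1_{\{J>j_0\}}\,10q\Lambda(n)^2\nu_{j_0}^2n^{1/2-1/r}-\frac14w_J\nu_J.\tag{7}$$

Suppose first that $n\le N$. By (6), the positive term is at most $Cc_0n^{1/r-1}/\log^3(3n)$. When this term is present, $J=J(n)$, and so $w_J\nu_J\ge cn^{1/r-1}/\log^3(3n)$. For small $c_0$ we obtain
$$\mathbb EZ_t\le-\gamma'w_J\nu_J/8\le-T^{-C}.\tag{8}$$

Suppose next that $n>N$. Then $N<T$, so $N=\kappa^q$. Since $1/r-1/2\ge c$,
$$\log^2(3n)\,n^{1/2-1/r}\le C\log^2(3N)\,N^{1/2-1/r}.$$
By (6), the positive term in (7) is at most $Cc_0N^{1/r-1}\le Cc_0/\kappa$. Thus, for small $c_0$,
$$\mathbb EZ_t\le Cc_0s/\kappa=Cc_0/\sqrt T\le\omega/2.$$

Finally, $Z_t$ is an average of $D$ independent variables bounded by $T$. Hoeffding's inequality and a union bound over $t$ prove stalling for large $A$. Lemma 5 now gives Theorem 2, including the AdaGrad case $\beta_1=0$, $\beta_2=1$. ∎

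### 5.3 Proof of Theorem 3

Use the same template with $N$ replaced by $T$, and take $f=h\circ\ell$. This function is convex and does not depend on the tuning. It belongs to the class by Step 2 of Lemma 5.

Inequality (8) now holds for every $t\le T$. With $D=\lceil T^{C}\log(2/\delta)\rceil$ and $C$ large, Hoeffding's inequality gives $Z_t<0$ for all $t\le T$ with probability at least $1-\delta$.

On this event, induction shows that $\ell(x_t)$ is nonnegative and nondecreasing. Hence $f(x_t)$ is nondecreasing, and $\|\nabla f(x_t)\|_1=\sum_jw_j\mu_j$ throughout.

With weight decay, the recursion becomes $\ell(x_{t+1})=(1-\eta_t\lambda_{\rm wd})\ell(x_t)-\alpha_tZ_t$. This also preserves $\ell(x_t)\ge0$. ∎

## 6. Proof of Theorem 4

We return to general $\Delta$ and $L$. The proof uses predictable proxy denominators [12, 13], with an added constant as in [4]. Boundedness of the normalised gradient allows a $p$-th moment to replace the variance.

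**Proposition 7.** Let $\beta=\beta_2=1-1/n$ with $n\ge2$, and suppose $\vartheta=\beta_1/\beta<1$. Take $\eta=\sqrt{\Delta/(T\|L\|_1)}$ and $\varepsilon\in\mathbb R^d_{\ge0}$. Put $\zeta_i=2\sigma_i(Bn)^{-1/q}$ and
$$W=\min\Big\{n,\ 1+\frac nT\log\Big(2+\frac{\sqrt n(\Gamma\sqrt T+s)}{\min_i\varepsilon_i}\Big)\Big\},\qquad M=W\Big(\frac\Gamma{\sqrt T}+\sum_i\frac{\zeta_i^2}{\zeta_i+\varepsilon_i}\Big).$$
Then, with $C$ depending only on $\vartheta$,
$$R\le C\Big(M+\sqrt{M\big(\|\varepsilon\|_1+\sqrt n\,\|\zeta\|_1\big)}\Big).$$

*Proof.* We suppress the coordinate index when possible. Write
$$G_t=\nabla f(x_t),\quad \xi_t=g_t-G_t,\quad Q_t=\sqrt{v_t}+\varepsilon,\quad u_t=m_t/Q_t,\quad \chi_t=|g_t|/Q_t\le\sqrt n.$$
Let $\mathbb E_t$ denote expectation given the history before $g_t$ is drawn. The von Bahr–Esseen inequality [14] states that $\mathbb E|\sum V_b|^p\le2\sum\mathbb E|V_b|^p$ for independent centred variables and $1\le p\le2$. It gives $(\mathbb E_t|\xi_t|^p)^{1/p}\le\zeta n^{1/q}$.

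Since $Q_{t+k}\ge\beta^{k/2}Q_t$, we have
$$|u_t|\le\sum_k\vartheta^k\chi_{t-k},\qquad \sum_tu_t^2\le C\sum_t\chi_t^2.\tag{9}$$
In particular, the iterates are bounded and all expectations below are finite.

*Step 1: size of the updates.* Define
$$\bar G_t=\Big(\frac1n\sum_{k<t}\beta^kG_{t-k}^2\Big)^{1/2},\qquad \bar\xi_t=\Big(\frac1n\sum_{k<t}\beta^k\xi_{t-k}^2\Big)^{1/2}.$$
Subadditivity of $z\mapsto z^{p/2}$, together with $1-\beta^{p/2}\ge1/(2n)$, gives
$$\mathbb E\bar\xi_t\le(\mathbb E\bar\xi_t^{\,p})^{1/p}\le2\zeta\sqrt n.\tag{10}$$
Smoothness gives $\|G_1\|_1\le\sqrt2\,\Gamma$. With (9), it also gives $\|G_{t+1}-G_t\|_1\le C\Gamma\sqrt{n/T}$. Hence
$$\mathbb E\sqrt{v_T}\le\mathbb E(\bar G_T+\bar\xi_T)\le C\sqrt n(\Gamma\sqrt T+s).$$
For $\varepsilon>0$,
$$\chi_t^2\le n\Big(1-\frac{\beta v_{t-1}+\varepsilon^2}{v_t+\varepsilon^2}\Big)\le n\log\frac{v_t+\varepsilon^2}{v_{t-1}+\varepsilon^2}+2.$$
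Sum over $t$ and apply Jensen's inequality. Combined with $\chi_t^2\le n$, this gives, in every coordinate,
$$\sum_t\mathbb E\chi_t^2\le CTW.\tag{11}$$

*Step 2: alignment.* For $k\ge0$ with $t+k\le T$, define
$$P_{t,k}=\sqrt{\beta^{k+1}v_{t-1}+(1-\beta^{k+1})G_t^2}+\varepsilon+\zeta,\qquad V_{t,k}=\sum_{j=0}^{k-1}|G_{t+j+1}-G_{t+j}|.$$
The proxy $P=P_{t,k}$ is determined before $g_t$ is drawn, and $|G_t|\le\sqrt n\,P$. The Euclidean triangle inequality gives
$$|Q_{t+k}-P|\le\zeta+n^{-1/2}\Big(\sum_{j=0}^k|\xi_{t+j}|+kV_{t,k}\Big).$$
Now use the identity
$$\frac{G_{t+k}g_t}{Q_{t+k}}=\frac{G_tg_t}P+\frac{G_t}P\,\frac{g_t}{Q_{t+k}}(P-Q_{t+k})+(G_{t+k}-G_t)\frac{g_t}{Q_{t+k}}.$$
Its last two terms have total magnitude at most
$$\beta^{-k/2}\chi_t\Big[\frac{|G_t|}P\Big(\zeta+n^{-1/2}\sum_{j=0}^k|\xi_{t+j}|\Big)+(k+1)V_{t,k}\Big].$$
Since $\chi_t\le\sqrt n$ and $q\ge2$, Hölder's inequality gives
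$$n^{-1/2}\,\mathbb E_t[\chi_t|\xi_{t+j}|]\le\zeta n^{1/q-1/2}(\mathbb E_t\chi_t^q)^{1/q}\le\zeta(\mathbb E_t\chi_t^2)^{1/q}\le\zeta(1+\mathbb E_t\chi_t^2)^{1/2}.$$
The final expression also bounds $\zeta\,\mathbb E_t\chi_t$. Using unbiasedness, Young's inequality and $P\ge\zeta+\varepsilon$, we obtain
$$\mathbb E\frac{G_{t+k}g_t}{Q_{t+k}}\ge\mathbb E\frac{G_t^2}{2P_{t,k}}-\frac{(k+2)^2\zeta^2(1+\mathbb E\chi_t^2)}{2\beta^k(\zeta+\varepsilon)}-\frac{k+1}{\beta^{k/2}}\,\mathbb E[\chi_tV_{t,k}].\tag{12}$$

Multiply (12) by $(1-\beta_1)\beta_1^k$ and sum over $t$, $k$ and the coordinates. The left side becomes $\sum_t\mathbb E\langle G_t,u_t\rangle$. By smoothness,
$$\sum_i\chi_{t,i}|G_{t'+1,i}-G_{t',i}|\le\eta\|\chi_t\|_L\|u_{t'}\|_L.$$
So (9) and (11) give $\sum_{t,i}\mathbb E[\chi_{t,i}V_{t,k,i}]\le Ck\eta\|L\|_1TW$. Both error series in $k$ are bounded by multiples of $\sum_k\vartheta^k(k+2)^2<\infty$.

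The descent lemma gives
$$\sum_t\mathbb E\langle G_t,u_t\rangle\le\frac\Delta\eta+\frac\eta2\sum_t\mathbb E\|u_t\|_L^2.$$
Keeping only $k=0$ among the positive terms of (12), we conclude that
$$\frac1T\sum_{t,i}\mathbb E\frac{G_{t,i}^2}{P_{t,0,i}}\le CM.\tag{13}$$

*Step 3: removing the weights.* Let $F_t=\bar\xi_t+\varepsilon+\zeta$ and $H_t=\bar G_t+F_t$. Then $H_t\ge P_{t,0}$ and $H_{t+k}\ge\beta^{k/2}H_t$. Therefore
$$\sum_t\frac{\bar G_t^2}{H_t}\le\frac1{n(1-\sqrt\beta)}\sum_t\frac{G_t^2}{H_t}\le2\sum_t\frac{G_t^2}{P_{t,0}}.$$
Also $H_t\le\bar G_t^2/H_t+2F_t$. With (10) and (13), this yields
$$\frac1T\sum_{t,i}\mathbb EP_{t,0,i}\le C\big(M+\|\varepsilon\|_1+\sqrt n\,\|\zeta\|_1\big).$$
By Cauchy–Schwarz, $R^2$ is at most the product of this bound and the bound (13). ∎

To deduce Theorem 4, put $n_0=2/(1-\beta_1)$. For $n\ge n_0$ we have $\vartheta\le2\beta_1/(1+\beta_1)<1$. Note that $\|\zeta\|_1=2sn^{-1/q}$ and $\Gamma/\sqrt T=s/\kappa$.

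**Part (a).** Take the scalar $\varepsilon=\Gamma/(d\sqrt T)$ and any $n\in[n_0,n_0N]$. Since $N\le\kappa^q$, we have $s/\kappa\le Csn^{-1/q}$. Thus $M\le CWsn^{-1/q}$, and
$$R\le CWs\,n^{1/4-1/q}=CWs\,n^{1/p-3/4}.$$
The choice $n=n_0$ has $W\le n_0$ and gives $R\le Cs$. This also proves the second bound when $p\le4/3$. For $p>4/3$, take $n=n_0N\le n_0T$, for which $W\le C\log(2dT)$.

**Part (b).** Take $n=n_0\kappa^{2q/(q+2)}$ and $\varepsilon_i=\sqrt n\,(\zeta_i+\|\zeta\|_1/d)$. Then
$$\sum_i\frac{\zeta_i^2}{\zeta_i+\varepsilon_i}\le\frac{\|\zeta\|_1}{\sqrt n},$$
and $\|\zeta\|_1/\sqrt n$ is within a constant factor of $s/\kappa$. Hence $R\le CW\|\zeta\|_1\le CWR_*$. Finally, $n\le n_0T^{q/(q+2)}$ and $\min_i\varepsilon_i\ge s/d$, so
$$W\le1+CT^{-2/(q+2)}\log(2dT).\qquad∎$$

## 7. What remains open

For $\beta_1^2>\beta_2$, Theorem 1 rules out the target rate, but we do not determine the exact exponent. For $p\ge4/3$, the upper and lower bounds differ by logarithmic factors. Nonzero weight decay is covered only by Theorem 3.

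## References

1. D. Kingma, J. Ba. Adam: A method for stochastic optimization. ICLR 2015.
2. D. Yu, H. Tao, Y. Wan, L. Luo, L. Zhang. Open problem: Is AdamW effective under heavy-tailed noise? arXiv:2606.23676.
3. D. Yu et al. Sign-based optimizers are effective under heavy-tailed noise. arXiv:2602.07425.
4. Z. Liu. Can adaptive gradient methods converge under heavy-tailed noise? A case study of AdaGrad. ICML 2026; arXiv:2605.18694.
5. Y. Pang. The convergence behavior of Adam under heavy-tailed noise. UAI 2026; arXiv:2607.27383.
6. Second-moment memory in coordinatewise Adam. arXiv:2608.15824.
7. On the convergence of vanilla Adam under heavy-tailed noise and index sampling. arXiv:2611.03201.
8. Coordinatewise epsilon for Adam under heavy-tailed noise. arXiv:2611.09596.
9. N. Kornilov, P. Zmushko, A. Semenov, M. Ikonnikov, A. Gasnikov, A. Beznosikov. Sign operator for coping with heavy-tailed noise in non-convex optimization: High probability bounds under $(L_0,L_1)$-smoothness. arXiv:2502.07923.
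10. F. Hübler, I. Fatkhullin, N. He. From gradient clipping to normalization for heavy tailed SGD. AISTATS 2025; arXiv:2410.13849.
11. S. Reddi, S. Kale, S. Kumar. On the convergence of Adam and beyond. ICLR 2018.
12. R. Ward, X. Wu, L. Bottou. AdaGrad stepsizes: Sharp convergence over nonconvex landscapes. ICML 2019.
13. A. Défossez, L. Bottou, F. Bach, N. Usunier. A simple convergence proof of Adam and Adagrad. TMLR 2022.
14. B. von Bahr, C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Ann. Math. Statist. 36 (1965).
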